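\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\spn}{\operatorname{span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\keywords{Clark measure, inner function, model space, isometric embedding, unitary extension}
\subjclass[2020]{Primary 32A35, 47A13; Secondary 47A20, 47A55, 47B35}

\begin{document}
\title[The theorems of Clark and Aleksandrov on the polydisk]{The theorems of Clark and Aleksandrov for inner functions on the polydisk}
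\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi$ be an inner function on the polydisk that depends on every variable. We determine all measures on the torus that embed the model space $K_\phi$ isometrically. They are automatically pluriharmonic, and they are the Clark measures of the products $\phi b$ with $b$ in the Schur class. On the bidisk, we then study commuting unitary extensions of the two shifts on $K_\phi$. The same measures give all minimal extensions exactly when no Cayley transform of $\phi$ is a sum of one-variable functions. In that case, the only extensions that act on $K_\phi$ itself are the Clark unitaries. We also identify the bounded symbols of the zero truncated Toeplitz operator.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{inner} function on the polydisk $\D^d$ is a bounded holomorphic function whose boundary values are unimodular almost everywhere on the torus $\T^d$. When $d=1$, a nonconstant inner function $\phi$ has a model space $K_\phi=H^2\ominus\phi H^2$ and a family of Clark measures $\{\sigma_\alpha\}_{\alpha\in\T}$. Two classification theorems show that these measures are intrinsic to $K_\phi$. Clark \cite{Cla} proved that they are the spectral measures of \emph{all} unitary operators on $K_\phi$ that extend multiplication by $z$. Aleksandrov \cite{Ale}, extending a theorem of de Branges \cite{dB}, proved that \emph{all} measures that embed $K_\phi$ isometrically are Clark measures of products $\phi b$ with $\|b\|_\infty\le1$. See \cite{CMR} for an account of the one-variable theory.

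In several variables, Doubtsov \cite{Dou} showed that each Clark measure gives an isometric embedding of $K_\phi$; see also \cite{AD}. Bickel, Cima, and Sola \cite{BCS} computed these measures for rational inner functions of degree $(n,1)$ and decided when the embeddings are unitary. Their results were extended to general rational inner functions in \cite{ABBCS,Cal}. Arora, Bickel, Liaw, and Sola \cite{ABLS} used the unitary embeddings to construct commuting pairs of Clark unitaries on two-variable model spaces. These papers start from a Clark measure and study the embedding and the operators that it produces. In this paper we work in the opposite direction, and we prove several-variable versions of both classification theorems, with no rationality or regularity assumption on $\phi$.

\subsection{Notation and Setup}
Let $m$ and $m_d$ be normalized Lebesgue measure on $\T$ and $\T^d$. The Cauchy and Poisson kernels are
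\[
C_w(z)=\prod_{j=1}^d\frac1{1-z_j\bar w_j},\qquad P_w(\zeta)=\frac{|C_w(\zeta)|^2}{C_w(w)},
\]
and $P[\mu]$ is the Poisson integral of a measure $\mu$. All measures are finite Borel measures. We call $\mu$ \emph{pluriharmonic} if $P[\mu]$ is pluriharmonic. We write $H^2$ for the Hardy space of $\D^d$, $\mathcal S$ for the closed unit ball of $H^\infty(\D^d)$, and $N^+$ for the Smirnov class of $\D$. Standard facts about these spaces, used below without comment, can be found in \cite{CMR,Gar,Rud}.

Throughout the paper, $\phi$ is an inner function on $\D^d$ that \emph{depends on every variable}, and $\phi^*$ is its radial limit wherever that limit exists. The model space $K_\phi=H^2\ominus\phi H^2$ has reproducing kernels
\[
k_w=(1-\overline{\phi(w)}\phi)\,C_w,\qquad w\in\D^d .
\]
For $b\in\mathcal S$, let $\mu_b$ be the positive pluriharmonic measure on $\T^d$ given by
\begin{equation}\label{eq:mub}
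P[\mu_b]=\frac{1-|\phi b|^2}{|1-\phi b|^2}.
\end{equation}
The choice $b\equiv0$ gives $m_d$. The choice $b\equiv\bar\alpha$ with $\alpha\in\T$ gives the \emph{Clark measure} $\sigma_\alpha$ of $\phi$.

\begin{definition}
An \emph{extension} of $K_\phi$ is a triple $(\mathcal H,U,J)$, where $U=(U_1,\dots,U_d)$ is a tuple of commuting unitaries on a Hilbert space $\mathcal H$ and $J\colon K_\phi\to\mathcal H$ is an isometry such that
\begin{equation}\label{eq:ext}
U_jJf=J(z_jf)\qquad\text{whenever } f,\ z_jf\in K_\phi,\quad 1\le j\le d.
\end{equation}
It is \emph{minimal} if no proper subspace containing $JK_\phi$ reduces $U$. Two extensions are \emph{equivalent} if some unitary carries the operators $U_j,J$ of one to those of the other.
\end{definition}

\subsection{Overview of Results}
Section \ref{sec:mub} shows that $\phi^*$ exists and is unimodular $\mu_b$-a.e., and that
\[
J_bk_w=(1-\overline{\phi(w)}\phi^*)\,C_w
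\]
defines an isometry $J_b\colon K_\phi\to L^2(\mu_b)$. For unimodular constants $b$ this is Doubtsov's embedding. That section follows the one-variable theory and \cite{Dou,AD} closely.

Section \ref{sec:main} contains the converse statements. The first holds in every dimension.

\begin{theorem}\label{thm:iso}
Let $\mu$ be a positive measure on $\T^d$ and let $\Phi\in L^2(\mu)$. The following are equivalent.
\begin{itemize}
\item[i.] The map $k_w\mapsto(1-\overline{\phi(w)}\Phi)\,C_w$ extends to a linear isometry from $K_\phi$ into $L^2(\mu)$.
\item[ii.] There is a $b\in\mathcal S$ such that $\mu=\mu_b$ and $\Phi=\phi^*$ $\mu$-a.e.
\end{itemize}
The function $b$ is uniquely determined by $\mu$.
\end{theorem}

Allowing an arbitrary $\Phi$ means that no notion of boundary value has to be fixed in advance. The main point of the theorem is that $\mu$ must be pluriharmonic. This restriction is empty when $d=1$. When $d\ge2$, it says that every Fourier coefficient of $\mu$ whose index has both a positive and a negative entry vanishes.

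The second result involves one special class of functions.

\begin{definition}
An inner function $\phi$ on $\D^2$ is \emph{additive} if there are $\alpha\in\T$ and holomorphic functions $h_1,h_2$ on $\D$ such that
\begin{equation}\label{eq:add}
\frac{\alpha+\phi(z)}{\alpha-\phi(z)}=h_1(z_1)+h_2(z_2).
\end{equation}
\end{definition}

After moving a constant from one summand to the other, we may and will assume that each $\Re h_j$ is the Poisson integral of a nonzero positive singular measure. So $\phi$ is additive precisely when one of its Clark measures has the form $\tau_1\times m+m\times\tau_2$.

\begin{theorem}\label{thm:ext}
Let $d=2$, and let $M_\zeta=(M_{\zeta_1},M_{\zeta_2})$ be multiplication by the coordinates.
\begin{itemize}
\item[i.] The triples $(L^2(\mu_b),M_\zeta,J_b)$, $b\in\mathcal S$, are pairwise inequivalent minimal extensions of $K_\phi$.
\item[ii.] Every minimal extension of $K_\phi$ is equivalent to one of these if and only if $\phi$ is not additive.
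\end{itemize}
\end{theorem}

In one variable, \eqref{eq:ext} prescribes $U$ on a subspace of codimension one in $K_\phi$, and the parametrization by a scalar Schur function is the classical theorem of Krein and Naimark. On the bidisk, both codimensions are infinite. It is commutativity that brings the parameter down to a single scalar function. For $d\ge3$ we obtain the same parametrization under a sufficient condition, which holds for all rational inner functions without boundary singularities (Proposition \ref{prop:higher}). We do not determine the exceptional functions in those dimensions.

Both proofs rest on an identity between $\phi$ and three Poisson integrals. As in the work of Ahern and \v Cu\v ckovi\'c \cite{AC} on Berezin transforms, we apply a Laplacian to this identity. That solves it on each coordinate line. We then show that the solutions in two directions can fail to match only if $\phi$ satisfies a Riccati equation in both variables. This leaves two explicit families of inner functions, and positivity rules out a mismatch in each of them.

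Section \ref{sec:apps} gives two applications. The first is Clark's theorem for the bidisk.

\begin{corollary}\label{cor:clark}
Let $d=2$ and suppose that $\phi$ is not additive. Let $U_1,U_2$ be commuting unitaries on $K_\phi$ such that $U_jf=z_jf$ whenever $f,z_jf\in K_\phi$. Then there is a unique $\alpha\in\T$ such that $J_{\bar\alpha}\colon K_\phi\to L^2(\sigma_\alpha)$ is unitary and
\[
U_j=J_{\bar\alpha}^*M_{\zeta_j}J_{\bar\alpha},\qquad j=1,2 .
\]
Conversely, every $\alpha$ for which $J_{\bar\alpha}$ is unitary gives such a pair.
\end{corollary}

Thus the unitarity criteria in \cite{Dou,BCS,ABBCS} list \emph{all} such pairs. The second application carries Sarason's description \cite{Sar} of the symbols of the zero truncated Toeplitz operator over to bounded symbols on $\T^d$. Section \ref{sec:ex} contains examples, including two from \cite{BCS}.

\section{The Measures $\mu_b$}\label{sec:mub}

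From now on we write $\rho=1-|\phi|^2$. We will use the following algebraic fact several times. If $f,g$ are complex valued functions and
\begin{equation}\label{eq:fg}
u=1+2\Re(\phi g),\qquad u'=2\Re f-1,\qquad v=g+\overline{\phi f},
\end{equation}
then expanding both sides gives
\begin{gather}
u-2\Re(\phi v)+|\phi|^2u'=\rho,\label{eq:E}\\
uu'-|v|^2=\rho\,(|f|^2-|g|^2)-|f-1-\phi g|^2.\label{eq:det}
\end{gather}
Here $u'$ is a second function and the prime is not a derivative. Given $b\in\mathcal S$, take $g=b/(1-\phi b)$ and $f=1+\phi g$. Then $u=u'$, and we denote the resulting functions by
\begin{equation}\label{eq:ub}
u_b=1+2\Re(\phi g)=P[\mu_b],\qquad v_b=g+\bar\phi+\overline{\phi^2g}.
\end{equation}
They determine $b$, because
\begin{equation}\label{eq:recover}
g=\frac{v_b-\bar\phi u_b}{\rho},\qquad b=\frac g{1+\phi g}.
\end{equation}

\begin{proposition}\label{prop:bv}
For $b\in\mathcal S$, the limit $\phi^*$ exists and is unimodular $\mu_b$-a.e., and $v_b=P[\overline{\phi^*}\mu_b]$. In particular, $\mu_b$ determines $b$.
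\end{proposition}

\begin{proof}
By \eqref{eq:det}, $|v_b|\le u_b$. Hence $v_b=P[\nu]$ for a measure $\nu$ with $|\nu|\le\mu_b$. By \eqref{eq:E},
\begin{equation}\label{eq:ratio}
|v_b-\bar\phi u_b|^2\le u_b\bigl(u_b-2\Re(\phi v_b)+|\phi|^2u_b\bigr)=u_b\rho .
\end{equation}
For $\zeta\in\T^d$, the harmonic functions $\lambda\mapsto u_b(\lambda\zeta)$ and $\lambda\mapsto v_b(\lambda\zeta)$ are Poisson integrals of measures $\mu^\zeta$ and $\nu^\zeta$ on $\T$. We have
\begin{equation}\label{eq:slice}
\int_{\T^d}F\,d\mu_b=\int_{\T^d}\int_\T F(\lambda\zeta)\,d\mu^\zeta(\lambda)\,dm_d(\zeta),
\end{equation}
and the same formula holds for $\nu$. For continuous $F$ this follows by dilating, and it extends to bounded Borel functions by a monotone class argument.

For a.e.\ $\zeta$ the slice $\lambda\mapsto\phi(\lambda\zeta)$ is inner. Fix such a $\zeta$ and take radial limits in the slice. At $\mu^\zeta$-a.e.\ point, $u_b$ has a limit in $(0,\infty]$, and $v_b/u_b\to d\nu^\zeta/d\mu^\zeta$ by the relative Fatou theorem. Moreover $\rho\to0$ $\mu^\zeta$-a.e. On the absolutely continuous part, this holds because the slice is inner. On the singular part, $u_b\to\infty$ forces $\phi b\to1$. So \eqref{eq:ratio} shows that $\bar\phi$ tends $\mu^\zeta$-a.e.\ to the unimodular limit $d\nu^\zeta/d\mu^\zeta$. Now apply \eqref{eq:slice}. The last claim follows from \eqref{eq:recover}.
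\end{proof}

Let $P_\phi$ be the orthogonal projection of $H^2$ onto $K_\phi$, and let $S_j$ be multiplication by $z_j$ on $H^2$. Given an isometry $J\colon K_\phi\to\mathcal H$ and commuting unitaries $U_j$ on $\mathcal H$, define $B_j\colon H^2\to\mathcal H$ by
\begin{equation}\label{eq:Bj}
B_j=JP_\phi-U_jJP_\phi S_j^*,\qquad\text{so that}\qquad B_jC_w=(1-\bar w_jU_j)Jk_w .
\end{equation}
Since $K_\phi$ is invariant under $S_j^*$, condition \eqref{eq:ext} says that $B_j$ vanishes on $K_\phi\cap z_jH^2$. The next proposition contains Theorem \ref{thm:ext}(i), in every dimension.

\begin{proposition}\label{prop:Jb}
The triples $(L^2(\mu_b),M_\zeta,J_b)$, $b\in\mathcal S$, are pairwise inequivalent minimal extensions of $K_\phi$. If $J_b$ is onto, then $b$ is a unimodular constant.
\end{proposition}

\begin{proof}
A function that is holomorphic in $(z,\bar w)$ is determined by its values for $z=w$. By Proposition \ref{prop:bv} and \eqref{eq:E}, $\|J_bk_w\|^2=k_w(w)$. Hence $\langle J_bk_w,J_bk_z\rangle=k_w(z)$, and $J_b$ extends to an isometry.

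For the same reason, if $P[\tau]=A+\bar B$ with $A,B$ holomorphic, then
\begin{equation}\label{eq:polar}
\int C_w\overline{C_z}\,d\tau=\bigl(A(z)+\overline{B(w)}\bigr)C_w(z).
\end{equation}
Apply this to $\mu_b$, $\overline{\phi^*}\mu_b$ and $\phi^*\mu_b$, using \eqref{eq:ub}. Since $(J_b^*x)(z)=\langle x,J_bk_z\rangle$, we obtain
\begin{equation}\label{eq:adj}
J_b^*C_w=\bigl(1+\overline{\phi(w)g(w)}\bigr)k_w,\qquad J_b^*(\phi^*C_w)=\overline{g(w)}\,k_w .
\end{equation}

Suppose that $f$ and $F=z_jf$ lie in $K_\phi$. We have $B_jC_w=(1-\overline{\phi(w)}\phi^*)C_{w'}$, where $w'$ is $w$ with its $j$th entry replaced by $0$. Since $F(w')=0$, \eqref{eq:adj} shows that $J_bF$ is orthogonal to the range of $B_j$. In particular $J_bF\perp J_bF-\zeta_jJ_bf$. As $\|J_bF\|=\|\zeta_jJ_bf\|$, this proves \eqref{eq:ext}.

The function $J_bk_0=1-\overline{\phi(0)}\phi^*$ is bounded away from zero, so the extension is minimal. Its spectral measure $|1-\overline{\phi(0)}\phi^*|^2\mu_b$ is preserved by equivalence, and it determines $\mu_b$ and hence $b$. Finally, \eqref{eq:adj} gives
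\[
\|\phi^*\|^2_{L^2(\mu_b)}-\|J_b^*\phi^*\|^2=u_b(0)-|g(0)|^2\rho(0)=\frac{1-|b(0)|^2}{|1-\phi(0)b(0)|^2}.
\]
If $J_b$ is onto, the left side is zero, and so $|b(0)|=1$.
\end{proof}

\section{Isometric Measures and Unitary Extensions}\label{sec:main}

We treat both main theorems in one framework. Let
\[
\M=\begin{pmatrix}\mu&\nu\\ \bar\nu&\mu'\end{pmatrix}
\]
be a positive matrix measure on $\T^d$, and put $u=P[\mu]$, $u'=P[\mu']$ and $v=P[\nu]$. Positivity gives $|v|^2\le uu'$. We call $\M$ \emph{admissible} for $\phi$ if \eqref{eq:E} holds on $\D^d$. By Section \ref{sec:mub}, the measure $\M_b$ with entries $\mu=\mu'=\mu_b$ and $\nu=\overline{\phi^*}\mu_b$ is admissible.

Let $U$ be a commuting unitary tuple on $\mathcal H$ with spectral measure $E$. Two vectors $e,e'\in\mathcal H$ give a positive matrix measure by
\begin{equation}\label{eq:spec}
\mu=\langle Ee,e\rangle,\qquad\nu=\langle Ee,e'\rangle,\qquad\mu'=\langle Ee',e'\rangle .
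\end{equation}
Every positive matrix measure arises in this way, with $\mathcal H=L^2(\M)$. Comparing norms as in Proposition \ref{prop:Jb}, we see that $\M$ is admissible exactly when
\begin{equation}\label{eq:J}
Jk_w=\prod_{j=1}^d(1-\bar w_jU_j)^{-1}\bigl(e-\overline{\phi(w)}e'\bigr)
\end{equation}
defines an isometry on $K_\phi$. The central result of this section is the following.

\begin{theorem}\label{thm:core}
Every admissible matrix measure equals $\M_b$ for some $b\in\mathcal S$.
\end{theorem}

Taking $\mathcal H=L^2(\mu)$, $e=1$ and $e'=\Phi$ gives the implication (i)$\Rightarrow$(ii) of Theorem \ref{thm:iso}. The rest of that theorem was proved in Section \ref{sec:mub}.

\subsection{Model Space Preliminaries}
We need two known facts about inner functions on the bidisk.

\begin{theorem}\label{thm:agler}
Let $d=2$.
\begin{itemize}
\item[i.] \textup{(Agler \cite{Agl})} There are holomorphic Hilbert space valued functions $Q_1,Q_2$ on $\D^2$ such that
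\[
1-\phi(z)\overline{\phi(w)}=\sum_{j=1}^2(1-z_j\bar w_j)\langle Q_j(z),Q_j(w)\rangle .
\]
\item[ii.] \textup{(Ball, Sadosky and Vinnikov \cite{BSV}; see also \cite{Bic})} There is an orthogonal decomposition $K_\phi=\mathcal K_1\oplus\mathcal K_2$ with $z_j\mathcal K_j\subseteq\mathcal K_j$.
\end{itemize}
\end{theorem}

In any dimension, let $H_j$ be the space of functions in $H^2$ that do not depend on $z_j$, and let $V_j$ be the closure of $H_j+\phi H_j$. Decomposing $H^2=K_\phi\oplus\phi H^2$ gives
\begin{equation}\label{eq:V}
V_j^\perp=(K_\phi\cap z_jH^2)\oplus\phi z_jH^2,\qquad V_j=\mathcal L_j\oplus\phi H_j,
\end{equation}
where $\mathcal L_j$ is the closed span of the kernels $k_w$ with $w_j=0$. In particular, \eqref{eq:ext} holds as soon as the range of each $B_j^*$ lies in $V_j$.

\begin{lemma}\label{lem:V}
Let $d=2$. Then $\log(1-|\phi(0,\cdot)|^2)\in L^1(\T)$. A function $F\in H^2$ lies in $V_1$ if and only if $F=a(z_2)+\phi\,c(z_2)$ for some $a,c\in N^+$. The same holds with the variables exchanged.
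\end{lemma}

\begin{proof}
Write $\phi=\sum_n z_1^nf_n(z_2)$. Then $\sum_n|f_n|^2=1$ a.e.\ on $\T$, and $f_n\not\equiv0$ for some $n\ge1$. This proves the first claim. Let $O$ be an outer function with $|O|^2=1-|\phi(0,\cdot)|^2$ on $\T$.

For $a,c\in H_1$, the distance from $a+\phi c$ to $H_1$ is $\|Oc\|$. So if $a_n+\phi c_n\to F$, then $Oc_n$ converges in $H^2(\D)$. Hence $c_n$ converges locally uniformly to some $c\in N^+$, and $F=a+\phi c$ with $a=F(0,\cdot)-\phi(0,\cdot)c\in N^+$.

Conversely, given $a,c\in N^+$, let $O_n$ be the outer function with modulus $\min\{1,n/(|a|+|c|)\}$ and $O_n(0)>0$. Then $O_na$ and $O_nc$ are bounded, and $O_n(z_2)F\to F$ in $H^2$.
\end{proof}

Say that an inner function on $\D^2$ has \emph{property $(X_1)$} if the cross-ratio of any four distinct functions $\phi(\cdot,t_1),\dots,\phi(\cdot,t_4)$ is constant. Property $(X_2)$ is defined by exchanging the variables. The next lemma enters the proofs of both main theorems.

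\begin{lemma}\label{lem:normal}
If $\phi$ has properties $(X_1)$ and $(X_2)$, then either $\phi$ is additive, or $\psi\circ\phi=\theta_1(z_1)\theta_2(z_2)$ for an automorphism $\psi$ of $\D$ and nonconstant inner functions $\theta_1,\theta_2$.
\end{lemma}

\begin{proof}
Choose $t_1,t_2,t_3$ so that the functions $\phi(\cdot,t_k)$ are distinct. Choose $\zeta\in\T$ so that $\theta_2=\phi(\zeta,\cdot)$ is inner and takes distinct values at these three points. By $(X_1)$, for $s$ outside a discrete set we have $\phi(s,\cdot)=T_s\circ\theta_2$, where $T_s$ is the M\"obius map that sends $\theta_2(t_k)$ to $\phi(s,t_k)$. In the same way there is a nonconstant inner function $\theta_1$ such that $\phi(\cdot,t)$ is a M\"obius function of $\theta_1$ for all $t$ outside a discrete set. We may take the $t_k$ outside that set. It follows that $\phi=\Psi(\theta_1,\theta_2)$, where $\Psi$ is rational of degree $(1,1)$.

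Each $\theta_j$ has dense range in $\D$ and carries $m$ to a harmonic measure. So $\Psi$ is inner, and by \cite[Theorem 5.2.5]{Rud},
\[
\Psi(x,y)=\frac{\tilde p_1(y)+x\tilde p_0(y)}{p_0(y)+xp_1(y)},\qquad \deg p_k\le1,\quad\tilde p_k(y)=y\overline{p_k(1/\bar y)},
\]
with coprime numerator and denominator. The determinant $\Delta=p_0\tilde p_0-p_1\tilde p_1$ satisfies $\Delta(y)=y^2\overline{\Delta(1/\bar y)}$. It therefore has a zero $y_0\in\overline\D$, and $\Psi(\cdot,y_0)$ is a constant $\alpha$.

If $y_0\in\D$, then $\alpha\in\D$, and after applying automorphisms we may assume $y_0=\alpha=0$. For a.e.\ $x\in\T$, the map $\Psi(x,\cdot)$ is then a rotation. So $\Psi(x,y)/y$ depends only on $x$, which gives the second alternative.

If $y_0\in\T$, then $\alpha\in\T$. For fixed $x\in\D$, the function $(\alpha+\Psi)/(\alpha-\Psi)$ is a M\"obius function of $Y=(y_0+y)/(y_0-y)$ that fixes $\infty$. So it equals $A(x)Y+B(x)$. It has positive real part when $\Re Y>0$, and hence $A\ge0$ on $\D$. Thus $A$ is constant and $\phi$ is additive.
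\end{proof}

\subsection{Slices and Consequences}
We begin by solving \eqref{eq:E} in one variable. We will twice use the following remark. If $\phi$ and $B$ are holomorphic on a planar domain and $\phi$ is nonconstant, then
\begin{equation}\label{eq:lap}
\Im(\bar\phi B)\text{ is harmonic}\quad\Longrightarrow\quad B=r\phi+\text{const}\ \text{ for some } r\in\mathbb R .
\end{equation}
Indeed, taking the Laplacian shows that the meromorphic function $B'/\phi'$ is real.

\begin{lemma}\label{lem:line}
In this lemma only, let $\phi\colon\D\to\D$ be any nonconstant holomorphic function. Let $u,u'\ge0$ and $v$ be harmonic functions that satisfy $|v|^2\le uu'$ and \eqref{eq:E}. Then \eqref{eq:fg} holds for some holomorphic $f,g$. Moreover:
\begin{itemize}
\item[i.] If $\phi$ is inner, then $f=1+\phi g$. In particular $u=u'$ and $g=(v-\bar\phi u)/\rho$.
\item[ii.] If $u=u'$, then there is a real constant $\gamma$ such that
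\begin{equation}\label{eq:gamma}
\frac{v-\bar\phi u}{\rho}=g+i\gamma\frac{\bar\phi}\rho,\qquad|\rho g-(1-i\gamma)\bar\phi|\le1 .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Write $u'=2\Re f-1$ and $v=g+\bar q$, with $f,g,q$ holomorphic. Then \eqref{eq:E} becomes
\[
2\Re\bigl(\bar\phi(\phi f-q)\bigr)=1+2\Re(\phi g)-u .
\]
By \eqref{eq:lap}, $\phi f-q=ir\phi+\text{const}$ with $r$ real. We may add an imaginary constant to $f$ and move a constant from $\bar q$ to $g$. So we can arrange that $q=\phi f$, which gives \eqref{eq:fg}.

Put $D=f-1-\phi g$. By \eqref{eq:det}, $|D|^2\le\rho|f|^2$. Since $\Re f>0$, the function $D/f$ is bounded and holomorphic. If $\phi$ is inner, its boundary values vanish, and so $D=0$. This proves (i).

If $u=u'$, then $\Re D=0$, so $D=-i\gamma$ for a real constant $\gamma$. Substituting $f=1+\phi g-i\gamma$ into \eqref{eq:fg} gives the identity in \eqref{eq:gamma}. Substituting it into \eqref{eq:det} gives $u^2-|v|^2=1-|\rho g-(1-i\gamma)\bar\phi|^2$.
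\end{proof}

\begin{lemma}\label{lem:ph}
If $\M$ is admissible and its entries are pluriharmonic, then $\M=\M_b$ for some $b\in\mathcal S$. In particular, Theorem \ref{thm:core} holds for $d=1$.
\end{lemma}

\begin{proof}
Write $v=g+\bar q$ with $g,q$ holomorphic on $\D^d$, normalized so that $g=(v-\bar\phi u)/\rho$ at the origin. For a.e.\ $\zeta\in\T^d$, Lemma \ref{lem:line}(i) applies on the slice $\{\lambda\zeta:\lambda\in\D\}$. The function $g$ in that lemma is the restriction of the present $g$, since both are holomorphic parts of $v$ and they agree at $0$. Hence
\[
u=u'=1+2\Re(\phi g),\qquad v=g+\bar\phi+\overline{\phi^2g}
\]
on these slices. All functions here are pluriharmonic, so the identities hold on $\D^d$. We have $\Re(1+\phi g)\ge\frac12$, and \eqref{eq:det} gives $|g|\le|1+\phi g|$. Take $b=g/(1+\phi g)$.
\end{proof}

\begin{remark}\label{rem:faces}
We also need limits on the faces of the polydisk. Let $\tau$ be a measure on $\T^d$ with $d\ge2$, and fix $j$. Disintegrate the part of $\tau$ whose $j$th marginal is absolutely continuous as $\int\delta_{\zeta_j}\times\tau_{\zeta_j}\,dm(\zeta_j)$. By Fatou's theorem and Harnack's inequality, for a.e.\ $\zeta_j$ the function $P[\tau]$ tends to $P[\tau_{\zeta_j}]$ as $z_j\to\zeta_j$ radially, locally uniformly in the other variables. We call these the \emph{$j$th face limits}. Three consequences will be used.
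\begin{itemize}
\item[a.] If the $j$th face limits vanish a.e., then $\tau$ is carried by $\{\zeta_j\in N\}$ for a null set $N\subseteq\T$.
\item[b.] For $d=2$, both iterated radial limits of $P[\tau]$ equal the density of the absolutely continuous part of $\tau$ a.e.
\item[c.] For a.e.\ $\zeta_j$, the face limit of $\phi$ is inner and depends on all remaining variables. The face limit of an admissible $\M$ is admissible for it.
\end{itemize}
\end{remark}

\subsection{Admissible Measures}
We now prove Theorem \ref{thm:core}. The bidisk is the main case, and the higher-dimensional case will follow from it by induction.

\begin{proposition}\label{prop:two}
Theorem \ref{thm:core} holds for $d=2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ph}, it suffices to show that $u,u',v$ are pluriharmonic. We write $\partial_j=\partial/\partial z_j$ and $\phi_j=\partial_j\phi$.

\medskip
\noindent\textbf{Step 1:} \emph{We have $u=u'$.} By Remark \ref{rem:faces} and Lemma \ref{lem:line}(i), the measure $\mu-\mu'$ is carried by $Z=N_1\times N_2$ for some null sets $N_1,N_2\subseteq\T$. Realize $\M$ as in \eqref{eq:spec}, and let $J$ be the isometry \eqref{eq:J}. For $x\in\mathcal H$, \eqref{eq:Bj} gives
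\[
(B_1^*x)(w)=\langle x,(1-\bar w_2U_2)^{-1}e\rangle-\phi(w)\langle x,(1-\bar w_2U_2)^{-1}e'\rangle .
\]
Both inner products are Cauchy transforms of measures on $\T$, so they lie in $N^+$. By Lemma \ref{lem:V}, $B_1^*x\in V_1$. Likewise $B_2^*x\in V_2$, and hence \eqref{eq:ext} holds.

If $f$ lies in the space $\mathcal K_j$ of Theorem \ref{thm:agler}, it follows that $\langle U_j^nJf,Jf\rangle=\langle z_j^nf,f\rangle$ for $n\ge0$. So the spectral measure of $U_j$ at $Jf$ is absolutely continuous, and $E(Z)Jf=0$. Thus $E(Z)J=0$. By \eqref{eq:J}, $E(Z)(e-\overline{\phi(w)}e')=0$ for all $w$, and so $E(Z)e=E(Z)e'=0$. Therefore $\mu=\mu'$.

\medskip
\noindent\textbf{Step 2:} \emph{The obstruction.} Put $R=(v-\bar\phi u)/\rho$. Let $\Omega_1$ be the set of $s\in\D$ for which $\phi(s,\cdot)$ is nonconstant, and let $\Omega_2$ be the set of $t\in\D$ for which $\phi(\cdot,t)$ is nonconstant. Both have discrete complement. We work on $\Omega_1\times\Omega_2$. Lemma \ref{lem:line}(ii) gives real functions $\gamma_1(z_2)$ and $\gamma_2(z_1)$ such that $R-i\gamma_j\bar\phi/\rho$ is holomorphic in $z_j$. Since $\bar\partial_j(\bar\phi/\rho)=\bar\phi_j/\rho^2$, this means that
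\[
\bar\partial_jR=i\gamma_j\,\bar\phi_j/\rho^2,\qquad j=1,2 .
\]
In particular, $\gamma_1$ and $\gamma_2$ are real analytic. Set
\[
\delta(z)=\gamma_1(z_2)-\gamma_2(z_1).
\]
Suppose that $\delta\equiv0$. Then $\gamma_1$ and $\gamma_2$ equal one constant $\gamma$, and $g=R-i\gamma\bar\phi/\rho$ is holomorphic on $\D^2$. By Lemma \ref{lem:line},
\[
u=1+2\Re(\phi g),\qquad v=g+(1+i\gamma)\bar\phi+\overline{\phi^2g}.
\]
These are pluriharmonic, and the proof is complete in this case.

\medskip
\noindent\textbf{Step 3:} \emph{A Riccati equation.} Let $c(z_1)=\bar\partial_1\gamma_2$. Applying $\bar\partial_1$ to $R-i\gamma_2\bar\phi/\rho$, we see that
\[
\omega=\delta\bar\phi_1/\rho^2-c\bar\phi/\rho
\]
is holomorphic in $z_2$. Rearranging gives
\[
\delta|\phi_1|^2/\rho=\omega\phi_1+\bar\phi\,\phi_1(c-\omega\phi),
\]
and the left side is real. Fix $z_1$ and apply \eqref{eq:lap} on $\Omega_2$. We get $\phi_1(c-\omega\phi)=r\phi+\bar q$ with $r$ real. Then $\omega\phi_1-q\phi$ is real and holomorphic, so it is a real constant $p$. Thus there are $p,q,r$, depending only on $z_1$, such that
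\begin{align}
c\,\phi_1&=\bar q+(p+r)\phi+q\phi^2,\label{eq:ric}\\
\delta\,|\phi_1|^2&=\rho\,\bigl(p+2\Re(q\phi)+r|\phi|^2\bigr).\label{eq:delta}
\end{align}

Assume now that $\delta\not\equiv0$. We claim that $c\not\equiv0$. Otherwise $\gamma_2$ is constant, and \eqref{eq:ric} gives $q=0$ and $r=-p$. Then $\delta$ depends only on $z_2$, and $\delta|\phi_1|^2=p\rho^2$. On an open set where $\delta\phi_1\phi_2\ne0$, take logarithms of absolute values and apply $\partial_1\bar\partial_2$. This gives
\[
0=\partial_1\bar\partial_2\log\rho=-\phi_1\bar\phi_2/\rho^2,
\]
a contradiction.

So for $s$ in a nonempty open set, \eqref{eq:ric} expresses $\phi_1(s,t)$ as a polynomial of degree at most two in $\phi(s,t)$, with coefficients independent of $t$. For distinct functions $f_k=\phi(\cdot,t_k)$, it follows that
\[
\frac{f_k'-f_l'}{f_k-f_l}=\frac{p+r+q(f_k+f_l)}{c}.
\]
Hence the cross-ratio of $f_1,\dots,f_4$ has logarithmic derivative zero on that open set. So $\phi$ has property $(X_1)$. By symmetry it also has $(X_2)$, and Lemma \ref{lem:normal} applies.

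\medskip
\noindent\textbf{Step 4:} \emph{Reduction to two normal forms.} Let $\psi(\xi)=\lambda(\xi-a)/(1-\bar a\xi)$ be an automorphism of $\D$. Define $\tilde e,\tilde e'$ by the invertible system
\[
\tilde e+\bar\lambda\bar a\tilde e'=\sqrt{1-|a|^2}\,e,\qquad a\tilde e+\bar\lambda\tilde e'=\sqrt{1-|a|^2}\,e' .
\]
Then
\[
\tilde e-\overline{\psi(\xi)}\tilde e'=\frac{\sqrt{1-|a|^2}}{1-a\bar\xi}\,(e-\bar\xi e'),\qquad
1-|\psi(\xi)|^2=\frac{(1-|a|^2)(1-|\xi|^2)}{|1-\bar a\xi|^2}.
\]
So the matrix measure of $\tilde e,\tilde e'$ is admissible for $\psi\circ\phi$. The entries of $\M$ are linear combinations of its entries, and we may therefore replace $\phi$ by $\psi\circ\phi$. Steps 1 and 2 and formulas \eqref{eq:ric} and \eqref{eq:delta} apply to the new pair. It remains to prove that $\delta\equiv0$ when $\phi$ satisfies \eqref{eq:add} with $\alpha=1$, and when $\phi=\theta_1(z_1)\theta_2(z_2)$.

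\medskip
\noindent\textbf{Step 5:} \emph{The additive case.} Fix $z_2=t$ and suppose that $\gamma=\gamma_1(t)\ne0$. Let $g$ be the function of $z_1$ in \eqref{eq:gamma}, and set $G=g-(1-i\gamma)/(1-\phi)$. Then
\[
\rho\,G=\bigl(\rho g-(1-i\gamma)\bar\phi\bigr)-(1-i\gamma)\frac{1-\bar\phi}{1-\phi}.
\]
By \eqref{eq:gamma}, $\rho|G|$ lies between the two positive numbers $\sqrt{1+\gamma^2}\pm1$. So $1/G$ is bounded, the function $W=(1-\phi)^{-2}G^{-1}$ lies in $N^+$, and $|W|$ is comparable on $\D$ to
\[
\frac\rho{|1-\phi|^2}=\Re h_1(z_1)+\Re h_2(t).
\]
The boundary values of $\Re h_1$ vanish a.e. Hence $W$ has bounded boundary values, and so it is bounded. But then $\Re h_1$ is bounded, which is impossible for the Poisson integral of a nonzero singular measure. Thus $\gamma_1\equiv0$, and by symmetry $\gamma_2\equiv0$.

\medskip
\noindent\textbf{Step 6:} \emph{The product case.} Let $\phi=\theta_1(z_1)\theta_2(z_2)$, and fix $z_2=t$ with $\theta_2(t)\ne0$. On this line $\rho$ is bounded below, so the function $g$ in \eqref{eq:gamma} is bounded. Passing to the boundary gives
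\[
\bigl|(1-|\theta_2(t)|^2)\,g-(1-i\gamma_1(t))\,\overline{\theta_2(t)}\,\bar\theta_1\bigr|\le1\quad\text{a.e.\ on }\T .
\]
Since $\bar\theta_1$ has a nonzero Fourier coefficient of negative index, $|\gamma_1(t)\theta_2(t)|$ is bounded independently of $t$.

Now fix $z_1=s$ with $\theta_1(s)\theta_1'(s)\neq0$. Then $\phi_1$ is a constant multiple of $\phi$, so \eqref{eq:ric} forces $q=0$. Formula \eqref{eq:delta} becomes
\[
\delta\,|\theta_1'(s)|^2|\theta_2(t)|^2=\rho\,(p+r|\phi|^2).
\]
The range of $\theta_2$ is dense in $\D$, so we may let $\theta_2(t)\to0$ through nonzero values. The left side tends to zero, and hence $p=0$. Thus $\delta/\rho=r|\theta_1/\theta_1'|^2$ depends only on $z_1$. By symmetry it depends only on $z_2$, so it is a constant $\kappa$. Finally, $0=\partial_1\bar\partial_2\delta=-\kappa\phi_1\bar\phi_2$ shows that $\kappa=0$.
\end{proof}

\begin{proposition}\label{prop:all}
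Theorem \ref{thm:core} holds for $d\ge3$.
\end{proposition}

\begin{proof}
We use induction on $d$ and write $z=(z_1,z_2,z'')$. Let $j\in\{1,2\}$. By Remark \ref{rem:faces}(c), for a.e.\ $\zeta_j$ the $j$th face limit of $\M$ is given by a Schur function $b^j$ of the other $d-1$ variables. It is obtained from the face limits of $u,v,\phi$ by \eqref{eq:recover}.

Fix $z''\in\D^{d-2}$. By Remark \ref{rem:faces}(b), for a.e.\ $(\zeta_1,\zeta_2)$ the iterated limits of $u,v,\phi$ are finite and do not depend on the order. Since $\phi$ depends on $z''$, the limit of $\rho$ is positive a.e. Also $\Re(1+\phi g)\ge\frac12$ in \eqref{eq:recover}. Hence $b^1(\zeta_1,\cdot,z'')$ and $b^2(\cdot,\zeta_2,z'')$ have the same boundary function on $\T^2$. That function is of analytic type in each variable, so it belongs to $H^\infty(\D^2)$. It follows that
\[
b(z)=\int_\T P_{z_1}(\zeta_1)\,b^1(\zeta_1,z_2,z'')\,dm(\zeta_1)
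\]
is holomorphic in every variable. So $b\in\mathcal S$, and its first two face limits are $b^1$ and $b^2$.

By Remark \ref{rem:faces}(a), $\M-\M_b$ is carried by $Z=N_1\times N_2\times\T^{d-2}$ for some null sets $N_1,N_2$. We claim that $\mu_b(Z)=0$. By regularity, it suffices to treat nonempty compact $N_j$. Choose $\eta_j$ in the disk algebra with $\eta_j(0)=0$, with $\eta_j=1$ on $N_j$, and with $|\eta_j|<1$ elsewhere. Since $\mu_b$ is pluriharmonic,
\[
\mu_b(Z)=\lim_{n\to\infty}\int\eta_1(\zeta_1)^n\,\overline{\eta_2(\zeta_2)}^{\,n}\,d\mu_b=0 .
\]

Therefore $\M=\M_b+\M|_Z$. Both $\M$ and $\M_b$ satisfy \eqref{eq:E}. Subtracting, we find in the notation of \eqref{eq:spec} that $E(Z)(e-\overline{\phi(w)}e')=0$ for every $w\in\D^d$. Hence $\M|_Z=0$.
\end{proof}

This completes the proofs of Theorems \ref{thm:core} and \ref{thm:iso}.

\subsection{Commuting Unitary Extensions}
We turn to Theorem \ref{thm:ext}(ii), which we divide into three propositions. An extension is not given to us in the form \eqref{eq:J}. The first proposition produces the vectors $e,e'$ when the spaces $V_j$ have the smallest possible intersection.

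\begin{proposition}\label{prop:param}
Suppose that
\begin{equation}\label{eq:small}
V_1\cap\dots\cap V_d=\spn\{1,\phi\}.
\end{equation}
Then every minimal extension of $K_\phi$ is equivalent to $(L^2(\mu_b),M_\zeta,J_b)$ for some $b\in\mathcal S$.
\end{proposition}

\begin{proof}
Let $(\mathcal H,U,J)$ be a minimal extension. For $I\subseteq\{1,\dots,d\}$, let $U_I$ and $S_I$ be the products of the $U_j$ and of the $S_j$ over $j\in I$. Define $B\colon H^2\to\mathcal H$ by
\[
B=\sum_I(-1)^{|I|}U_IJP_\phi S_I^*,\qquad\text{so that}\qquad BC_w=\prod_{j=1}^d(1-\bar w_jU_j)Jk_w .
\]
For each $j$ we have $B=\sum_{I\not\ni j}(-1)^{|I|}U_IB_jS_I^*$. By \eqref{eq:ext} and \eqref{eq:V}, $B_j$ vanishes on $V_j^\perp$. That space is invariant under $S_i^*$ for $i\ne j$, because $V_j$ is invariant under $S_i$. So $B$ vanishes on every $V_j^\perp$. By \eqref{eq:small}, there are $e,e'\in\mathcal H$ such that
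\[
BF=\langle F,1\rangle e-\langle F,\phi\rangle e',\qquad F\in H^2 .
\]
Taking $F=C_w$ gives \eqref{eq:J}.

By Theorem \ref{thm:core}, the matrix measure \eqref{eq:spec} equals some $\M_b$. It follows that $\|e'-\phi^*(U)e\|=0$. So $x\mapsto x(U)e$ is an isometry of $L^2(\mu_b)$ onto a reducing subspace of $\mathcal H$, and it carries $M_\zeta$ to $U$ and $J_b$ to $J$. By minimality it is onto.
\end{proof}

\begin{proposition}\label{prop:nonadd}
Let $d=2$. If \eqref{eq:small} fails, then $\phi$ is additive.
\end{proposition}

\begin{proof}
\textbf{Part 1.} Define
\[
G_1=\exp\int_\T\log(1-|\phi(\zeta,0)|^2)\,dm,\qquad G_2=\exp\int_\T\log(1-|\phi(0,\zeta)|^2)\,dm .
\]
Both are positive by Lemma \ref{lem:V}. We first show that
\begin{equation}\label{eq:szego}
G_1+G_2=1-|\phi(0)|^2 .
\end{equation}
By \eqref{eq:V}, the space $\mathcal L_1\cap\mathcal L_2$ is larger than $\C k_0$. Consider the Clark embedding $k_w\mapsto(1-\overline{\phi(w)})C_w$ of $K_\phi$ into $L^2(\sigma_1)$. Let $Z_j$ be the closed span in $L^2(\sigma_1)$ of the powers $\zeta_j^n$ with $n\ge1$. The embedding maps $\mathcal L_2$ onto $\C+Z_1$, $\mathcal L_1$ onto $\C+Z_2$, and $k_0$ to a constant. So some nonconstant function can be written both as $c_1+x_1$ and as $c_2+x_2$, with $c_j\in\C$ and $x_j\in Z_j$.

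Since $\sigma_1$ is pluriharmonic, $Z_1\perp Z_2$. Hence $c_2-c_1=x_1-x_2\ne0$, and $1\in Z_1\oplus Z_2$. This gives
\[
\operatorname{dist}(1,Z_1)^2+\operatorname{dist}(1,Z_2)^2=\|1\|^2=\frac{1-|\phi(0)|^2}{|1-\phi(0)|^2}.
\]
The absolutely continuous part of the first marginal of $\sigma_1$ has density $(1-|\phi(\zeta,0)|^2)/|1-\phi(\zeta,0)|^2$, and $1-\phi(\cdot,0)$ is outer. So Szeg\H o's theorem gives $\operatorname{dist}(1,Z_1)^2=G_1/|1-\phi(0)|^2$. The same holds for $Z_2$, and \eqref{eq:szego} follows.

\medskip
\noindent\textbf{Part 2.} Let $Q_1,Q_2$ be as in Theorem \ref{thm:agler}. Then $\|Q_2(s,0)\|^2\le1-|\phi(s,0)|^2$ for $s\in\D$. Choose a unit vector $q_0$ with $Q_2(0)\in\C q_0$. By Jensen's inequality,
\[
\|Q_2(0)\|^2\le\exp\int_\T\log|\langle Q_2(\zeta,0),q_0\rangle|^2\,dm\le G_1 .
\]
Similarly $\|Q_1(0)\|^2\le G_2$. Since $\|Q_1(0)\|^2+\|Q_2(0)\|^2=1-|\phi(0)|^2$, \eqref{eq:szego} forces equality throughout. So for a.e.\ $\zeta$ we have $Q_2(\zeta,0)\in\C q_0$ and $\|Q_2(\zeta,0)\|^2=1-|\phi(\zeta,0)|^2$.

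Let $\psi$ be an automorphism of $\D$ and put $t=\psi(0)$. By Lemma \ref{lem:V}, \eqref{eq:small} also fails for $\phi(z_1,\psi(z_2))$. That function has the Agler decomposition given by $Q_1(z_1,\psi(z_2))$ and $\sqrt{\psi'(z_2)}\,Q_2(z_1,\psi(z_2))$. Hence for each $t\in\D$ there is a unit vector $q_t$ such that, for a.e.\ $\zeta$,
\[
Q_2(\zeta,t)\in\C q_t,\qquad(1-|t|^2)\|Q_2(\zeta,t)\|^2=1-|\phi(\zeta,t)|^2 .
\]
The second identity implies that $(1-r^2)\|Q_1(r\zeta,t)\|^2\to0$ as $r\to1$. Put $z=(r\zeta,t)$ and $w=(r\zeta,0)$ in the Agler decomposition and let $r\to1$. We obtain
\[
\frac{|1-\phi(\zeta,t)\overline{\phi(\zeta,0)}|^2}{(1-|\phi(\zeta,t)|^2)(1-|\phi(\zeta,0)|^2)}=\frac{|\langle q_t,q_0\rangle|^2}{1-|t|^2}.
\]
So the pseudohyperbolic distance from $\phi(\zeta,t)$ to $\phi(\zeta,0)$ does not depend on $\zeta$. By continuity in $t$, one null set of points $\zeta$ serves for all $t$.

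A holomorphic function is determined by its modulus up to a unimodular constant. Therefore the functions $\phi(\zeta,\cdot)$ are obtained from one another by composing with automorphisms of $\D$. The cross-ratio of four distinct functions $\phi(\cdot,t_k)$ thus has constant boundary values. It is a quotient of bounded functions, so it is constant. This is $(X_1)$, and $(X_2)$ follows by symmetry.

\medskip
\noindent\textbf{Part 3.} By Lemma \ref{lem:normal}, it remains to exclude the case $\psi\circ\phi=\theta_1\theta_2$. If $\psi(a)=0$, then replacing $\phi$ by $\psi\circ\phi$ multiplies each of the three terms in \eqref{eq:szego} by $(1-|a|^2)/|1-\bar a\phi(0)|^2$. So we may assume that $\phi=\theta_1\theta_2$. But then $G_1=1-|\theta_2(0)|^2$ and $G_2=1-|\theta_1(0)|^2$, and
\[
G_1+G_2-(1-|\phi(0)|^2)=G_1G_2>0 .
\]
This contradicts \eqref{eq:szego}.
\end{proof}

\begin{proposition}\label{prop:exotic}
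If $\phi$ is additive, then $K_\phi$ has a minimal extension that is not equivalent to any $(L^2(\mu_b),M_\zeta,J_b)$.
\end{proposition}

\begin{proof}
We may assume $\alpha=1$ in \eqref{eq:add}. Then
\[
k_w(z)=\tfrac12(1-\phi(z))(1-\overline{\phi(w)})\sum_{j=1}^2\bigl(h_j(z_j)+\overline{h_j(w_j)}\bigr)C_w(z).
\]
Let $\tau_1,\tau_2$ be the nonzero singular measures with $P[\tau_1]=\Re(1/h_1)$ and $P[\tau_2]=\Re h_2$. On $\mathcal H=L^2(\tau_1\times m)\oplus L^2(m\times\tau_2)$, take $U=M_\zeta$ and
\[
Jk_w=(1-\overline{\phi(w)})\,\bigl(\overline{h_1(w_1)}\,C_w,\ C_w\bigr).
\]
By \eqref{eq:polar}, $J$ extends to an isometry. For $x\in\mathcal H$, \eqref{eq:Bj} gives
\[
B_j^*x=(1-\phi)h_1(z_1)\,a+(1-\phi)\,c,
\]
where $a,c$ are Cauchy transforms in the variable other than $z_j$. Since $(1-\phi)h_1=1+\phi-(1-\phi)h_2$, Lemma \ref{lem:V} shows that $B_j^*x\in V_j$ for both $j=1$ and $j=2$. So we have an extension. Restrict it to the reducing subspace generated by $JK_\phi$.

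Consider the first marginal of the spectral measure of $Jk_0$. Its singular part is a nonzero multiple of $\tau_1$. That measure is carried by the points $\zeta$ at which $h_1(r\zeta)\to0$, and at such points $\phi(r\zeta,0)$ has a limit in $\D$. By \eqref{eq:mub}, the singular part of the first marginal of $\mu_b$ is carried by points at which $|\phi(r\zeta,0)|\to1$. Hence the spectral measures of $Jk_0$ and $J_bk_0$ differ for every $b$.
\end{proof}

Propositions \ref{prop:param}, \ref{prop:nonadd} and \ref{prop:exotic} prove Theorem \ref{thm:ext}(ii). In more variables, we can apply Proposition \ref{prop:nonadd} to two-variable sections of $\phi$.

\begin{proposition}\label{prop:higher}
Let $d\ge3$. For each $j\ge2$, regard $\phi$ as a function of $(z_1,z_j)$, with the other variables fixed in $\T^{d-2}$. Suppose that for no $j$ are almost all of these sections additive. Then the triples $(L^2(\mu_b),M_\zeta,J_b)$ give all minimal extensions of $K_\phi$. This applies if $\sup|\phi(0,\cdot)|<1$, and in particular if $\phi$ is continuous on $\overline\D^d$.
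\end{proposition}

\begin{proof}
We verify \eqref{eq:small}. Let $F\in V_1\cap\dots\cap V_d$. On each line in the $j$th direction, $F$ is a linear combination of $1$ and $\phi$. So the meromorphic function $c_j=S_j^*F/S_j^*\phi$ does not depend on $z_j$.

Pass to rapidly convergent approximating sequences from $H_1+\phi H_1$ and $H_j+\phi H_j$. This shows that almost every $(z_1,z_j)$-section of $F$ lies in both spaces $V$ of the corresponding section of $\phi$. By Proposition \ref{prop:nonadd}, the $H^1$ function $S_1^*F\cdot S_j^*\phi-S_j^*F\cdot S_1^*\phi$ vanishes on a subset of $\T^d$ of positive measure. So it vanishes identically, and $c_1=c_j$ for all $j$. Thus $c_1$ is constant, and so is $F-c_1\phi$.

If a section is additive, then its function $h_2$ is unbounded, and so $\sup|\phi(0,\cdot)|=1$. If $\phi$ is continuous on $\overline\D^d$, then the functions $\phi(\cdot,\zeta')$, $\zeta'\in\T^{d-1}$, are Blaschke products of one fixed positive degree. So $|\phi(0,\cdot)|<1$ on the compact set $\T^{d-1}$.
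\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Clark Unitaries}
\begin{proof}[Proof of Corollary \ref{cor:clark}]
The triple $(K_\phi,U,\mathrm{id})$ is a minimal extension. By Theorem \ref{thm:ext}, it is equivalent to $(L^2(\mu_b),M_\zeta,J_b)$ for exactly one $b\in\mathcal S$. Then $J_b$ is onto, so Proposition \ref{prop:Jb} gives $b\equiv\bar\alpha$ for some $\alpha\in\T$. The converse is contained in Proposition \ref{prop:Jb}.
\end{proof}

By \cite[Theorem 3.2]{Dou}, $J_{\bar\alpha}$ is unitary exactly when the bidisk algebra is dense in $L^2(\sigma_\alpha)$. For a rational inner function of degree $(n,1)$, it is shown in \cite{BCS} that this happens exactly when $\alpha$ is not the nontangential value of $\phi$ at one of its singularities. So if such a function is not additive, the set of all pairs $(U_1,U_2)$ in Corollary \ref{cor:clark} is a circle with at most $n$ points removed.

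\subsection{Truncated Toeplitz Operators}
For $\chi\in L^\infty(\T^d)$, let $A_\chi f=P_\phi(\chi f)$ for $f\in K_\phi$, where $P_\phi$ now acts on $L^2(\T^d)$. For $d=1$, the following result is due to Sarason \cite{Sar}.

\begin{corollary}
We have $A_\chi=0$ if and only if $\chi\in\phi H^2+\overline{\phi H^2}$.
\end{corollary}

\begin{proof}
If $\chi\in\phi H^2+\overline{\phi H^2}$, then $\langle\chi k_w,k_z\rangle=0$ for all $z,w$, and so $A_\chi=0$. Conversely, let $A_\chi=0$. Since $A_\chi^*=A_{\bar\chi}$, we may assume that $\chi$ is real and $|\chi|\le1$. Then $\mu=(1+\chi)m_d$ and $\Phi=\phi^*$ satisfy Theorem \ref{thm:iso}(i). So $P[\chi]=2\Re(\phi g)$, where $g=b/(1-\phi b)$ for some $b\in\mathcal S$. The function $\phi g$ has bounded real part, and hence lies in $H^2$. Thus $g=b(1+\phi g)\in H^2$ and $\chi=\phi g+\overline{\phi g}$.
\end{proof}

\section{Examples}\label{sec:ex}

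\begin{example}
Let $\phi(z)=z_1z_2$. Then $K_\phi$ is spanned by the powers of $z_1$ and the powers of $z_2$. A measure makes these powers orthonormal exactly when it is a pluriharmonic probability measure with both marginals equal to $m$. So Theorem \ref{thm:iso} can be checked directly in this case.

For $\phi(z)=z_1$ on $\D^2$, on the other hand, $K_\phi$ consists of the functions of $z_2$. Every positive measure whose second marginal is $m$ embeds it isometrically. This shows why $\phi$ has to depend on every variable. \hfill$\blacklozenge$
\end{example}

\begin{example}
The function
\[
\phi(z)=\frac{2z_1z_2-z_1-z_2}{2-z_1-z_2}
\]
is the first example in \cite{BCS}. It is additive, with $\alpha=-1$ and $h_j(z)=\frac12\frac{1+z}{1-z}$. By Theorem \ref{thm:iso}, its isometric measures are the $\mu_b$. However, it has further extensions. In Proposition \ref{prop:exotic} we get $\tau_1=2\delta_{-1}$ and $\tau_2=\frac12\delta_1$. The resulting pair of unitaries has joint spectrum
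\[
(\{-1\}\times\T)\cup(\T\times\{1\}).
\]
The Clark measure $\sigma_{-1}$ is supported on $(\{1\}\times\T)\cup(\T\times\{1\})$. So the new extension moves one of these two lines and leaves the other in place. \hfill$\blacklozenge$
\end{example}

\begin{example}
Finally, consider
\[
\phi(z)=\frac{4z_1^2z_2-z_1^2-3z_1z_2-z_1+z_2}{4-z_2-3z_1-z_1z_2+z_1^2},
\]
whose Clark measures are computed in \cite{BCS}. As in the previous example, the only singularity is $(1,1)$, and $\phi^*(1,1)=-1$. Each $\sigma_\alpha$ gives positive mass to a curve $\zeta_2=\overline{B(\zeta_1)}$, where $B$ is a Blaschke product of degree one or two. No measure $\tau_1\times m+m\times\tau_2$ does so, and hence $\phi$ is not additive.

By Theorem \ref{thm:ext}, the minimal extensions of $K_\phi$ correspond bijectively to the Schur class of the bidisk. By Corollary \ref{cor:clark}, the extensions that act on $K_\phi$ itself are exactly the Clark pairs with $\alpha\in\T\setminus\{-1\}$. \hfill$\blacklozenge$
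\end{example}

\end{document}
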